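\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\MM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\p}{\partial}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \slshape}{\par\medskip}

\begin{document}

\title{The invariant star products of the hyperbolic plane\\ from left and right multiplications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bieliavsky, Detournay and Spindel showed that every invariant star product on the hyperbolic plane comes from any given Poincar\'e invariant one through a convolution whose kernel solves a canonical hyperbolic equation. We give an elementary and self-contained proof. It uses no cohomological classification, no Fedosov construction and no explicit star product. Poincar\'e invariance alone determines the left and right multiplications by two quantum Hamiltonians, and the hyperbolic operator can be read off from them. The same calculation gives all formal solutions of the equation in closed form.
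\end{abstract}

\section{Introduction}

\subsection{Motivations}

A {\sl star product} on a symplectic manifold $M$ \cite{BFFLS} is an associative $\C[[\hbar]]$-bilinear law $u\star v=\sum_r\hbar^rC_r(u,v)$ on $C^\infty(M)[[\hbar]]$, with bidifferential coefficients such that
\[
C_0(u,v)=uv,\qquad C_1(u,v)-C_1(v,u)=i\{u,v\}.
\]
By an {\sl operator} we mean a power series in $\hbar$ of differential operators. The sign $\equiv$ denotes equality modulo $\hbar$, and a {\sl constant} is an element of $\C[[\hbar]]$. An {\sl equivalence} is an operator $U\equiv I$. It transports $\star$ to the star product $U(\star):(u,v)\mapsto U(U^{-1}u\star U^{-1}v)$. A star product is invariant under a connected Lie group exactly when the fundamental vector fields of the group are derivations of it.

The hyperbolic plane $\DD$ contracts onto a coadjoint orbit $\MM$ of the Poincar\'e group in dimension $1+1$. The affine group $\bS$ of the line acts simply transitively on both surfaces. The main theorem of Bieliavsky, Detournay and Spindel \cite[\S\S3.2--3.3]{BDS} says that the contraction can be undone after quantization. Up to a change of parameter, each $SL_2(\R)$-invariant star product on $\DD$ equals $U(\star)$, where $\star$ is any prescribed invariant star product on $\MM$ and $U^{-1}$ is a convolution on $\bS$. The convolution kernel obeys an evolution equation for a second order operator $\Box$, whose principal symbol is a Lorentz metric independent of all choices.

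The proof in \cite{BDS} obtains $U$ from the cohomological classification of invariant star products \cite{BBG}, together with \cite{BB}. It obtains $\Box$ by conjugating a Moyal commutator with the integral operator that produces one particular product on $\MM$ \cite{Bi02}. A further argument, resting on the classification of the products on $\MM$ (see \cite{Bi07}), shows that other choices only affect lower order terms. The method was taken up in \cite{BGMS} and, non-formally, in \cite{Bi26}. Korvers \cite{Ko} extended it to bounded symmetric domains, again starting from \cite{BBG}. His computation of the relevant cohomology already shows that no change of parameter is needed to obtain $U$.

\subsection{What is done in this note}

We prove the theorem from the definitions, without any of the results just quoted. There are three steps.

\begin{enumerate}
\item For any $\bS$-invariant star product, the generators of $\bS$ have Hamiltonians $h,w$ that satisfy a single commutation relation. Matching the ordered monomials built from them for two such products gives the intertwiner $U$ (\S\ref{left}).
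\item If the product is Poincar\'e invariant, the third generator has Hamiltonian $z=w^{-1}$. We then know both the difference and the product of the left and right multiplications by $z$. A quadratic equation gives these two operators, and the multiplications by $h$ follow (\S\ref{poin}).
\item The Casimir relation expresses the Hamiltonian of the missing generator of $\mathfrak{sl}_2$ as a quadratic polynomial in $h$. This is why $\Box$ has order two. One formula covers all products and all triplets (\S\ref{trip}).
\end{enumerate}

Theorems A and B below are the two halves of the theorem of \cite{BDS}, the second with its converse. Theorem C lists all formal solutions of the evolution equation by means of a difference equation, which takes the place of the separation of variables in \cite{BDS}. As in \cite[\S\S3.2--3.3]{BDS}, star products are formal. We do not revisit the non-formal examples or the WKB phase studied later in that paper.

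Several tools are borrowed. The innerness of derivations is standard, and $h,w$ amount to a quantum moment map in the sense of Xu \cite{Xu}. Labelling invariant products by the value of the Casimir element goes back to \cite{BFFLS}; see also Hamachi \cite{Ha}. Formula (\ref{T}) is an ordered, two-variable version of a known Taylor formula for the symbol of a function of an operator \cite[Lemma 4.2]{GS}. The basic solution in Theorem C is a formal counterpart of the Bessel transform of A.~and J.~Unterberger (see \cite{UU} and \cite[\S3.7]{BDS}). What we need of these tools is proved below.

\section{The two symplectic symmetric surfaces}

\subsection{Coordinates and symmetries}

Following \cite{BDS}, identify both $\DD$ and $\MM$ with the group $\bS=\R^2$, where
\[
(a,\ell)(a',\ell')=(a+a',\,e^{-2a'}\ell+\ell'),\qquad \{u,v\}=\p_au\,\p_\ell v-\p_\ell u\,\p_av .
\]
The measure $da\,d\ell$ is left-invariant. Fix the curvature parameter $k>0$, write
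\[
y:=e^{2a},\qquad \p:=\p_\ell,
\]
and consider the Hamiltonian vector fields
\begin{align*}
H^*&=\{\ell,\cdot\}=-\p_a, & E^*&=\{\tfrac12y^{-1},\cdot\}=-y^{-1}\p,\\
P^*&=\{\tfrac12y,\cdot\}=y\p, & F^*&=\{-\tfrac12y(k+\ell^2),\cdot\}=y\big(\ell\p_a-(k+\ell^2)\p\big).
\end{align*}
The fields $H^*,E^*$ generate the left translations, so a function killed by both is constant. Adding $P^*$ gives the action of the Poincar\'e group on $\MM$. Adding $F^*$ instead gives the action of $SL_2(\R)$ on $\DD$, by M\"obius transformations of $y(\ell+i\sqrt k)$.

\subsection{Invariant operators}\label{ops}

An operator is left-invariant when it commutes with $H^*$ and $E^*$. Examples are $\p$ and
\[
\theta:=\tfrac12\p_a-\ell\p,\qquad\text{with}\quad[\theta,y]=y,\quad[\theta,\ell]=-\ell,\quad[\theta,\p]=\p,\quad[\theta,\p_a]=0 .
\]
The left-invariant equivalences are the convolutions
\begin{equation}\label{conv}
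u\longmapsto\Big(x'\mapsto\int_\bS v(x^{-1}x')\,u(x)\,dx\Big)
\end{equation}
in which $v=\delta_e+O(\hbar)$ is a series of distributions supported at the unit $e$. We call such a $v$ a {\sl formal kernel}.

The Laplacian of $\DD$ is, up to a factor, $\Delta=\theta(\theta-1)+k\p^2$. Recall that the $SL_2(\R)$-invariant differential operators are the polynomials in $\Delta$. Indeed, the principal symbol of such an operator is rotation invariant, so subtracting a multiple of a power of $\Delta$ lowers the order.

Finally, let $\mathcal Fu(a,\zeta)=\int e^{-i\zeta\ell}u(a,\ell)\,d\ell$. On operators whose coefficients are polynomial in $\ell$, conjugation by $\mathcal F$ is the substitution $\p\mapsto i\zeta$, $\ell\mapsto i\p_\zeta$.

\section{Deformation quantization}

\subsection{Left-invariant star products on the affine group}\label{left}

Let $\star$ be a left-invariant star product on $\bS$. We may assume that $1$ is its unit. Indeed, $1\star1$ is constant by invariance, and a scalar equivalence makes it equal to $1$ without changing the derivations. The two multiplications by $1$ are then idempotent and invertible, hence equal to $I$.

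Write $L_uv=u\star v$ and $R_uv=v\star u$. By associativity, every $L_u$ commutes with every $R_v$. Fix a constant $\nu=\hbar+O(\hbar^2)$, to be chosen in \S\ref{poin}, and set
\[
\ad_u:=\frac1{i\nu}(L_u-R_u)\equiv\{u,\cdot\}.
\]
We call $u$ a {\sl Hamiltonian} of the derivation $\ad_u$. Derivations are understood to be $\C[[\hbar]]$-linear.

\begin{claim}{Lemma 1}
Every derivation $D$ of $\star$ has a Hamiltonian, unique up to a constant. If $[H^*,D]=\lambda D$ for a number $\lambda\ne0$, exactly one Hamiltonian $u$ of $D$ satisfies $H^*u=\lambda u$.
\end{claim}

\noindent{\it Proof.} Modulo $\hbar$, $D$ is a derivation of the pointwise product and of the Poisson bracket. It is thus a symplectic vector field on $\R^2$, and has the form $\{u_0,\cdot\}$. Repeating the argument with the derivation $(D-\ad_{u_0})/\hbar$, and so on, gives $D=\ad_u$. Constants are central. Conversely, the leading term of a central element is Poisson central, hence constant, and by induction so is every term. Lastly, $[H^*,\ad_u]=\ad_{H^*u}$. So $H^*u-\lambda u$ is a constant, and there is a unique way to absorb it in $u$. \hfill$\blacksquare$

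\medskip
Let $w$ be the Hamiltonian of $2E^*$ with $H^*w=2w$. Then $w\equiv y^{-1}$, so $w$ has a $\star$-inverse $z\equiv y$. Let $h$ be any Hamiltonian of $H^*$. Since $\ad_uv=-\ad_vu$, we have
\begin{equation}\label{rel}
H^*h=0,\qquad H^*z=-2z,\qquad E^*w=E^*z=0,\qquad E^*h=-w .
\end{equation}
In terms of $\star$-commutators,
\begin{equation}\label{comm}
[h,w]_\star=2i\nu\,w,\qquad[h,z]_\star=-2i\nu\,z .
\end{equation}
Adding a constant to $h$, we can arrange that $h\equiv\ell$.

\begin{claim}{Lemma 2}
Let $\star$ and $\sharp$ be left-invariant star products. Let $h,w$ and $h',w'$ be their Hamiltonians as above, for the same $\nu$, with $h\equiv h'\equiv\ell$. There is a left-invariant equivalence $U$ such that $U(\star)=\sharp$, $Uh=h'$ and $Uw=w'$.
\end{claim}

\noindent{\it Proof.} Put $X_1=w$ and $X_2=z\star h$. Modulo $\hbar$ these are the global coordinates $\xi_1=y^{-1}$ and $\xi_2=y\ell$. By (\ref{comm}),
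\begin{equation}\label{ccr}
X_2\star X_1-X_1\star X_2=2i\nu .
\end{equation}
Define, at each point $x$,
\begin{equation}\label{T}
Tu(x)=\sum_{\alpha,\beta\ge0}\frac{\p_{\xi_1}^\alpha\p_{\xi_2}^\beta u(x)}{\alpha!\,\beta!}\,
\Big[\big(X_1-\xi_1(x)\big)^{\star\alpha}\star\big(X_2-\xi_2(x)\big)^{\star\beta}\Big](x).
\end{equation}
Let $d$ bound the total orders of $C_1,\dots,C_r$. A term of order $\hbar^r$ in the square bracket contains at most $rd$ derivatives. At least $\alpha+\beta-r$ of the factors on which they act have the form $\xi_j-\xi_j(x)$. The term therefore vanishes at $x$ once $\alpha+\beta>r+rd$. So the sum is finite at each order in $\hbar$, and $T$ is an equivalence. The binomial formula gives
\[
T(\xi_1^\alpha\xi_2^\beta)=X_1^{\star\alpha}\star X_2^{\star\beta}.
\]

Define $T'$ in the same way from $\sharp$. A product of two ordered monomials is put back in order using (\ref{ccr}) alone. Hence $T^{-1}(\star)$ and $T'^{-1}(\sharp)$ agree on polynomials in $\xi_1,\xi_2$. Being bidifferential, they are equal. Thus $U=T'T^{-1}$ transports $\star$ to $\sharp$. It sends $w=T\xi_1$ to $w'$ and $h=T(\xi_1\xi_2)$ to $h'$. It therefore intertwines the corresponding inner derivations, which means that it commutes with $E^*$ and $H^*$. \hfill$\blacksquare$

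\subsection{Multiplication operators on the Poincar\'e orbit}\label{poin}

Now let $\star$ be any Poincar\'e invariant star product. Let $q\equiv y$ be the Hamiltonian of $2P^*$ with $H^*q=-2q$. Since $P^*w=-y^2E^*w=0$, the elements $q$ and $w$ commute, and so $E^*q=0$. Hence $q\star w$ is killed by $H^*$ and $E^*$, and is a constant $\gamma\equiv1$. Replacing $\nu$ by $\nu/\sqrt\gamma$ divides both $q$ and $w$ by $\sqrt\gamma$. So there is exactly one $\nu$ for which $q=z$, that is,
\begin{equation}\label{nu}
\ad_w=2E^*,\qquad\ad_z=2P^*.
\end{equation}
We call it the {\sl natural parameter} of $\star$ and use it from now on. Set
\[
c:=\sqrt{1-\nu^2\p^2}\in\C[\p][[\hbar]].
\]

\begin{claim}{Lemma 3}
For every Hamiltonian $h$ of $H^*$ there is $m\in\C[\p][[\hbar]]$ such that, with $N:=\ell c+m$,
\[
L_z=y(c+i\nu\p),\qquad R_z=y(c-i\nu\p),\qquad L_h=N-\tfrac{i\nu}2\p_a,\qquad R_h=N+\tfrac{i\nu}2\p_a .
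\]
\end{claim}

\noindent{\it Proof.} Equations (\ref{nu}) read
\[
R_z^{-1}-L_z^{-1}=2i\nu\,y^{-1}\p,\qquad L_z-R_z=2i\nu\,y\p .
\]
Multiplying the first on the left by $L_zR_z$ and comparing with the second gives $L_zR_z\,y^{-1}\p=y\p$. As $\p$ is surjective on smooth functions,
\[
L_zR_z=y^2 .
\]
Hence $(L_z+R_z)^2=(L_z-R_z)^2+4L_zR_z=(2yc)^2$. Both $L_z+R_z$ and $2yc$ are $\equiv2y$. If they differed, the first nonzero coefficient $B$ of their difference would satisfy $yB+By=0$, which is impossible at the level of principal symbols. So $L_z+R_z=2yc$, and the first two formulas follow.

By (\ref{comm}), $[L_h,L_z]=-2i\nu L_z$, while $[L_h,R_z]=0$. Applying this to $L_zR_z$ and to $L_z-R_z$, and using $H^*h=0$, we get
\[
[L_h,y^2]=-2i\nu\,y^2,\qquad[L_h,y\p]=-y(c+i\nu\p),\qquad[L_h,\p_a]=0 .
\]
The operator $\ell c-\frac{i\nu}2\p_a$ satisfies the same three relations. So $m:=L_h-\ell c+\frac{i\nu}2\p_a$ commutes with $y^2$, $y\p$ and $\p_a$. Commuting with $y^2$, it contains no derivative in $a$. It then commutes with $y$, hence with $\p$ as well as $\p_a$, so its coefficients are constant. Finally, $L_h-R_h=i\nu H^*=-i\nu\p_a$. \hfill$\blacksquare$

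\subsection{$\mathfrak{sl}_2$-triplets and the Lorentz metric}\label{trip}

Say that a derivation $D$ {\sl completes the triplet} if $[H^*,D]=-2D$ and $[E^*,D]=H^*$.

\begin{claim}{Lemma 4}
For any left-invariant star product and any $\nu$, the derivations that complete the triplet are the $D=\ad_f$ with
\begin{equation}\label{f}
f=f(h,\kappa):=-\tfrac12\big(h\star z\star h+(\kappa-\nu^2)\,z\big),
\end{equation}
where $h$ is a Hamiltonian of $H^*$ and $\kappa$ is a constant. If $D\equiv F^*$, then $h\equiv\ell$ and $\kappa\equiv k$.
\end{claim}

\noindent{\it Proof.} By (\ref{rel}), the element (\ref{f}) satisfies $H^*f=-2f$ and $E^*f=h$, so $\ad_f$ completes the triplet. Conversely, given $D$, let $f$ be its Hamiltonian with $H^*f=-2f$. Then $h:=E^*f$ is a Hamiltonian of $[E^*,D]=H^*$. By (\ref{rel}), the Casimir element $(2f+h\star z\star h)\star w$ is killed by $H^*$ and $E^*$. It is thus a constant, and calling it $\nu^2-\kappa$ gives (\ref{f}). If $D\equiv F^*$, then $f\equiv-\frac12y(k+\ell^2)$, whence $h\equiv\ell$ and $\kappa\equiv k$. \hfill$\blacksquare$

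\begin{claim}{Theorem A}
Let $\star$ be any Poincar\'e invariant star product, with natural parameter $\nu$. Let $D$ be any derivation of $\star$ completing the triplet. With $\kappa$ and $N$ given by Lemmas 4 and 3,
\begin{equation}\label{D}
D=y\Big(Nc\,\p_a-\big(\kappa+N^2-\tfrac{\nu^2}4\p_a^2\big)\,\p\Big).
\end{equation}
The operator $\Box:=\mathcal FD\mathcal F^{-1}$ has order two, with principal part
\begin{equation}\label{symb}
i\,e^{2a}\Big[\tfrac{\nu^2}4\,\zeta\,\p_a^2+(1+\nu^2\zeta^2)\,\p_a\p_\zeta+\zeta(1+\nu^2\zeta^2)\,\p_\zeta^2\Big].
\end{equation}
This expression is the same for all $\star$ and all $D$. Apart from the factor $i$, its symbol is a Lorentz metric for every real value of $\nu$.
\end{claim}

\noindent{\it Proof.} By (\ref{comm}),
\[
-2f=\big((h+i\nu)^{\star2}+\kappa\big)\star z=z\star\big((h-i\nu)^{\star2}+\kappa\big).
\]
Compute $L_f$ from the first form and $R_f$ from the second. Lemma 3 gives $(L_h+i\nu)y=yL_h$ and $(R_h-i\nu)y=yR_h$, so
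\[
-2L_f=y\,(L_h^2+\kappa)(c+i\nu\p),\qquad-2R_f=y\,(R_h^2+\kappa)(c-i\nu\p).
\]
Here $L_h^2$ and $R_h^2$ equal $N^2-\frac{\nu^2}4\p_a^2\mp i\nu N\p_a$. Subtracting and dividing by $-2i\nu$ gives (\ref{D}).

Under $\mathcal F$, the operators $\p$ and $c$ become multiplication by $i\zeta$ and by $\hat c=\sqrt{1+\nu^2\zeta^2}$. The operator $N$ becomes $i\hat c\,\p_\zeta$ plus a term of order zero. This gives (\ref{symb}). The quadratic form in the square bracket has discriminant $\hat c^4-\nu^2\zeta^2\hat c^2=\hat c^2>0$. \hfill$\blacksquare$

\subsection{De-contraction and the evolution equation}

Fix a Poincar\'e invariant star product $\star$ and a Hamiltonian $h\equiv\ell$ of $H^*$. Write $D_\kappa=\ad_{f(h,\kappa)}$ and $\Box_\kappa=\mathcal FD_\kappa\mathcal F^{-1}$. To a formal kernel $v$ attach
\[
W\big(x,(a,\zeta)\big):=\int e^{-i\zeta\ell}\,v\big(x^{-1}(a,\ell)\big)\,d\ell\qquad(x\in\bS).
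\]
At each order in $\hbar$, this is the partial Fourier transform of a distribution supported at $(a,\ell)=x$.

\begin{claim}{Theorem B}
The $SL_2(\R)$-invariant star products on $\DD$ are exactly the products $U(\star)$, where $U^{-1}$ is the convolution (\ref{conv}) by a formal kernel $v$ that solves
\begin{equation}\label{evol}
\Box_\kappa W=-F^*_x\,W
\end{equation}
for some constant $\kappa\equiv k$. Here $\Box_\kappa$ acts on $(a,\zeta)$ and $F^*_x$ acts on $x$.
\end{claim}

\noindent{\it Proof.} The operator $D_\kappa U^{-1}$ has Schwartz kernel $(D_\kappa)_{x'}\,v(x^{-1}x')$. Since $F^*$ preserves $da\,d\ell$, the operator $U^{-1}F^*$ has Schwartz kernel $-F^*_x\,v(x^{-1}x')$. Applying $\mathcal F$ in $x'$ shows that (\ref{evol}) is equivalent to
\begin{equation}\label{int}
U D_\kappa=F^*U .
\end{equation}
If (\ref{int}) holds, then $H^*$, $E^*$ and $F^*$ are derivations of $U(\star)$, which is therefore invariant.

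Conversely, let $\sharp$ be $SL_2(\R)$-invariant. Then $F^*$ is a derivation of $\sharp$ that completes the triplet. Apply Lemma 4 to $\sharp$, with $\nu$ the natural parameter of $\star$. It gives a $\sharp$-Hamiltonian of $F^*$ of the form $f(h',\kappa)$, with $h'\equiv\ell$ and $\kappa\equiv k$. Lemma 2 gives a left-invariant $U$ with $U(\star)=\sharp$, $Uh=h'$ and $Uw=w'$. Being an algebra isomorphism, $U$ sends $f(h,\kappa)$ to $f(h',\kappa)$. This yields (\ref{int}). \hfill$\blacksquare$

\medskip
This completes the proof of the theorem of \cite{BDS}.

\subsection{Solving the evolution equation}

We keep $\star$ and $h\equiv\ell$, so that $m\equiv0$ in Lemma 3. Let $n\in\hbar\,\C[\p][[\hbar]]$ be the primitive of $-m/c$, as a function of $\p$, with no constant term. For $\kappa\equiv k$, let $g_\kappa\in1+\hbar\,\C[t][[\hbar]]$ be the solution of
\begin{equation}\label{g}
\big(\kappa-\nu^2(t+1)^2\big)\,g_\kappa(t+2)=k\,g_\kappa(t),\qquad g_\kappa(0)=1 .
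\end{equation}
It exists and is unique. To see this, take logarithms and note that $G(t)\mapsto G(t+2)-G(t)$ is a bijection from $t\,\C[t]$ onto $\C[t]$.

\begin{claim}{Theorem C}
For $\kappa\equiv k$, the formal kernels solving (\ref{evol}) are those of the inverses of
\[
U=\varphi(\Delta)\,g_\kappa(\theta)\,e^{n},\qquad\varphi\in1+\hbar\,\C[t][[\hbar]].
\]
The map $(\kappa,\varphi)\mapsto U(\star)$ is a bijection onto the set of invariant star products on $\DD$.
\end{claim}

\noindent{\it Proof.} Conjugation by $e^n$ fixes $y,\p_a,\p$ and sends $\ell$ to $\ell-m/c$. It thus replaces $N$ by $\ell c$ in (\ref{D}). From $[c,\ell]\,c=-\nu^2\p$ we get $(\ell c)^2=\ell^2-\nu^2(\ell\p)^2$. With $F_0:=y(\ell\p_a-\ell^2\p)$, formula (\ref{D}) becomes
\[
e^nD_\kappa e^{-n}=F_0-\kappa\,y\p+\nu^2y\,\theta^2\p=F_0-P^*\big(\kappa-\nu^2(\theta+1)^2\big),
\]
whereas $F^*=F_0-kP^*$. Now $\theta$ commutes with $F_0$, and $\theta P^*=P^*(\theta+2)$. So (\ref{g}) shows that $U_0=g_\kappa(\theta)e^n$ satisfies (\ref{int}). Another left-invariant equivalence $U$ satisfies (\ref{int}) exactly when $UU_0^{-1}$ also commutes with $F^*$. By \S\ref{ops}, this means that $UU_0^{-1}=\varphi(\Delta)$.

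Surjectivity is Theorem B. For injectivity, suppose that $(\kappa,U)$ and $(\tilde\kappa,\tilde U)$ give the same product. Then $A=\tilde U^{-1}U$ is a left-invariant automorphism of $\star$ that conjugates $D_\kappa$ to $D_{\tilde\kappa}$. The uniqueness in Lemma 1 gives $Aw=w$ and $Af(h,\kappa)=f(h,\tilde\kappa)$. Applying $E^*$ gives $Ah=h$. So $AT=T$ on polynomials, with $T$ as in (\ref{T}). Hence $A=I$ and $\kappa=\tilde\kappa$. \hfill$\blacksquare$

\appendix
\section{Complements}

The proofs above do not depend on this appendix.

\subsection{On the normalizations of \cite{BDS}}

The products on $\MM$ used in \cite{BDS} have $\nu=\hbar$. Indeed, $w$ and $z$ are there the images of $e^{-2a}$ and $e^{2a}$, which are inverse to each other for the Moyal product. In general the metric must be written in terms of $\nu$, because substituting $\hbar+O(\hbar^2)$ for $\hbar$ preserves Poincar\'e invariance. For $N=c\,\ell$, which transforms into $i\hat c\,\p_\zeta$, formula (\ref{D}) gives
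\[
\Box_\kappa=ie^{2a}\Big[\tfrac{\nu^2}4\zeta\p_a^2+(1+\nu^2\zeta^2)(\p_a\p_\zeta+\zeta\p_\zeta^2)+\nu^2\zeta\p_a+(2+3\nu^2\zeta^2)\p_\zeta-(\kappa-\nu^2)\zeta\Big].
\]
For $\nu=\hbar$ and $\kappa=k$ this is the operator of \cite[\S3.2]{BDS}. The sign in (\ref{evol}) agrees with the equation $D_xv=-F^*_yv$ derived in \cite[\S3.3]{BDS}. The Fourier transformed version printed there carries an extra minus sign.

If, as in \cite{BDS}, one allows a change of parameter in $\sharp$, then $\kappa=k$ suffices in Theorem B. To see this, multiply $\nu$ by a constant $\lambda\equiv1$ in Lemma 4. This multiplies $h,w,f$ by $\lambda$, and hence $\kappa$ by $\lambda^2$. So the series $\tau=\nu\sqrt{k/\kappa}=\hbar+O(\hbar^2)$ depends on $\sharp$ alone. Substituting $\psi(\hbar)$ for $\hbar$ in $\sharp$ replaces $\tau$ by $\tau\circ\psi$. It remains to choose $\psi$ so that $\tau\circ\psi$ is the natural parameter of $\star$.

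\subsection{The Lorentz metric is flat}

For real $\nu\ne0$, use the coordinates $s=e^{-a}(\hat c+\nu\zeta)^{1/2}$ and $t=e^{-a}(\hat c-\nu\zeta)^{1/2}$. Under $\mathcal F$, the operators $L_z$ and $R_z$ of Lemma 3 become multiplication by $s^{-2}$ and $t^{-2}$. Up to terms of order zero, $L_h$ and $R_h$ become $i\nu s\p_s$ and $-i\nu t\p_t$. By (\ref{f}), the principal part of $\Box$ is $\frac{\nu}{2i}(\p_s^2-\p_t^2)$. The two signs of the Lorentz metric are thus the two signs of the commutator $L_f-R_f$.

\subsection{The Bessel solution}

Let $\kappa=k$ and $\mu=\sqrt k/\nu>0$. For $-\frac12<\mathrm{Re}\,t<\mu+1$, Weber's integral \cite[\S13.24]{Wa} reads
\[
\mu\int_0^\infty J_\mu(\mu r)\,r^{-t}\,dr=\Big(\frac\mu2\Big)^{t}\,\frac{\Gamma\big(\frac{\mu+1-t}2\big)}{\Gamma\big(\frac{\mu+1+t}2\big)} .
\]
The right side satisfies (\ref{g}), so its Stirling expansion as $\nu\to0$ is $g_k(t)$. Since $r^{-\theta}u(a,\ell)=u(a-\frac12\log r,\,r\ell)$, the operator $g_k(\theta)$ is the formal version of
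\[
u\longmapsto\mu\int_0^\infty J_\mu(\mu r)\,u\big(a-\tfrac12\log r,\,r\ell\big)\,dr .
\]
This is the Unterberger intertwiner of \cite[\S3.7]{BDS}. By Theorem C, once $N$ is brought to the form $\ell c$, every formal solution with $\kappa=k$ is obtained from this single Bessel mode by applying a series in the Laplacian.

\begin{thebibliography}{99}

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz, D.~Sternheimer, {\it Deformation theory and quantization I, II}, Ann. Phys. 111 (1978), 61--151.

\bibitem{BBG} M.~Bertelson, P.~Bieliavsky, S.~Gutt, {\it Parametrizing equivalence classes of invariant star products}, Lett. Math. Phys. 46 (1998), 339--345.

\bibitem{Bi02} P.~Bieliavsky, {\it Strict quantization of solvable symmetric spaces}, J. Symplectic Geom. 1 (2002), 269--320.

\bibitem{Bi07} P.~Bieliavsky, {\it Non-formal deformation quantizations of solvable Ricci-type symplectic symmetric spaces}, arXiv:0711.4002.

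\bibitem{Bi26} P.~Bieliavsky, {\it Symmetric spaces, non-formal star products and Drinfel'd twists}, arXiv:2601.10456.

\bibitem{BB} P.~Bieliavsky, P.~Bonneau, {\it On the geometry of the characteristic class of a star product on a symplectic manifold}, Rev. Math. Phys. 15 (2003), 199--215.

\bibitem{BDS} P.~Bieliavsky, S.~Detournay, Ph.~Spindel, {\it The deformation quantizations of the hyperbolic plane}, arXiv:0806.4741.

\bibitem{BGMS} P.~Bieliavsky, A.~de Goursac, Y.~Maeda, F.~Spinnler, {\it Non-formal star-exponential on contracted one-sheeted hyperboloids}, arXiv:1501.07491.

\bibitem{GS} A.~Gracia-Saz, {\it The symbol of a function of an operator}, arXiv:math/0411163.

\bibitem{Ha} K.~Hamachi, {\it Differentiability of quantum moment maps and $G$-invariant star products}, Pacific J. Math. 216 (2004), 127--148.

\bibitem{Ko} S.~Korvers, {\it Quantum moment maps and symmetric bounded domains quantizations}, arXiv:1806.08003.

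\bibitem{UU} A.~Unterberger, J.~Unterberger, {\it Quantification et analyse pseudo-diff\'erentielle}, Ann. Sci. \'Ecole Norm. Sup. (4) 21 (1988), 133--158.

\bibitem{Wa} G.~N.~Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Xu} P.~Xu, {\it Fedosov $*$-products and quantum momentum maps}, Comm. Math. Phys. 197 (1998), 167--197.

\end{thebibliography}
\end{document}
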